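\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rk}{Remark}
\newtheorem*{rks}{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title[Stabilisers of binary groups]{The point stabilisers of\\ finite binary permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
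The automorphism groups of finite homogeneous edge-coloured directed graphs are known as \emph{binary} permutation groups. We prove a structure theorem that holds for all of them. Let $H$ be a point stabiliser in a binary group $G$, and let $S$ be the largest subnormal subgroup of $G$ inside $H$. With finitely many exceptions, each non-abelian composition factor of $H/S$ is an alternating group $A_m$, and comes from a complete $(m+1)$-partite graph in a single colour. It follows that the composition factors of $G$ that are neither cyclic nor alternating have order bounded by a polynomial in the number of colours.
\end{abstract}
\maketitle

\section{Introduction}

A finite structure is \emph{homogeneous} when each isomorphism between two of its substructures extends to an automorphism. Every finite permutation group $G\leq\Sym(\Omega)$ is the automorphism group of a homogeneous relational structure on $\Omega$. The smallest arity $k\geq2$ for which such a structure exists is the \emph{relational complexity} of $G$. This invariant grew out of Lachlan's classification theory for homogeneous structures; see Cherlin's survey~\cite{Ch00}.

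The groups of relational complexity $2$ are called \emph{binary}, and the associated structures are the homogeneous edge-coloured directed graphs. The primitive binary groups are the natural symmetric groups, the groups of prime order, and the affine groups of anisotropic quadratic forms. This was conjectured by Cherlin, and proved in a series of works~\cite{Ch16,Wi16,GS20} completed by Gill, Liebeck and Spiga~\cite{GLS22}. The larger goal, set out by del Valle and Gill~\cite{dVG26}, is to understand all binary groups. Work towards it has taken the simple groups one family at a time. There are complete answers for the alternating groups~\cite{GG23}, for $\mathrm{PSL}_2(q)$ and the Suzuki groups~\cite{GG25}, and for the quasisimple sporadic groups~\cite{dVG26}, and partial answers in characteristic~$2$~\cite{GGL25}.

Two difficulties stand between such results and arbitrary binary groups. First, the class is not closed under quotients: regular actions are binary, and every transitive action is a quotient of a regular one. Second, every group $X$ occurs as a point stabiliser, since $X\wr C_2$ is binary on two copies of $X$. In this example the stabiliser is subnormal. Our main result says that, finitely many simple groups aside, subnormal subgroups and natural symmetric groups account for all non-abelian composition factors of a stabiliser.

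\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $G\leq\Sym(\Omega)$ be a finite binary group, let $H$ be the stabiliser of $\alpha\in\Omega$, and let $S$ be the largest subnormal subgroup of $G$ contained in $H$. Suppose that $T$ is a non-abelian composition factor of $H/S$ with $|T|>c$. Then
\begin{enumerate}[(i)]
\item $T\cong A_m$ for some $m$; and
\item the orbit of $\alpha$ under some subgroup of $G$ is a union of $m+1$ blocks, where this subgroup induces $A_{m+1}$ on the blocks and is transitive on the ordered pairs of points in different blocks.
\end{enumerate}
\end{thm}

\begin{rks}
Nothing is assumed about the structure of $G$, and $G$ need not be transitive. In (ii) a transversal of the blocks is a monochromatic complete graph, so $G$ induces $S_{m+1}$ on it. Small exceptions do occur: Section~\ref{sec:example} gives binary groups with $H/S\cong\SL_2(5)$ in which (ii) fails for $T=A_5$.
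\end{rks}

Any primitive group can appear as a primitive component of a binary group, again because of regular actions. Theorem~\ref{thm:main} shows that the subgroup induced there by $H$ is nevertheless restricted.

\begin{cor}\label{cor:main}
Let $G$ and $H$ be as above, and let $T$ be a simple group of order greater than $c$ that is neither cyclic nor alternating.
\begin{enumerate}[(i)]
\item If $T$ is a composition factor of $H$, then it is a composition factor of $G$, and $G$ is not quasiprimitive.
\item If $H\leq X<Y\leq G$ with $X$ maximal in $Y$, then $T$ is not a composition factor of the group induced by $H$ on $(Y:X)$.
\end{enumerate}
\end{cor}

The classification is also sought for a fixed number of colours~\cite{dVG26}. Here Lachlan's theory~\cite{LS84,CL86} implies that only finitely many groups of Lie type occur as composition factors. We show that their orders are polynomially bounded.

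\begin{thm}\label{thm:colours}
There is an absolute constant $c'$ such that if a finite binary group has $r$ orbits on $\Omega^2$, then each of its composition factors is cyclic, alternating, or of order at most $r^{c'}$.
\end{thm}

A regular simple group has order exactly $r$, so only the exponent can be improved.

These results stop short of a full classification. We do not describe $S$ or the soluble sections of $H/S$, and we do not compute the constants. The proofs use the classification of finite simple groups, but neither a computer nor the classification of primitive binary groups.

The paper is organised as follows. Section~\ref{sec:machine} deals with the problem of quotients: from any perfect normal subgroup of $H$ that is not subnormal in $G$ we extract a primitive group, a central extension of which retains part of the binary condition. Section~\ref{sec:class} classifies the large primitive groups that arise in this way. Section~\ref{sec:proofs} deduces the results stated above.

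\section{General machinery}\label{sec:machine}

Groups are finite, apart from the algebraic groups in Section~\ref{sec:bounded}, and act on the right. Two tuples $(\alpha_i)$ and $(\beta_i)$ in $\Omega^n$ are \emph{$2$-related} if $(\alpha_i,\alpha_j)$ and $(\beta_i,\beta_j)$ lie in the same $G$-orbit for all $i,j$. The group $G$ is binary exactly when any two $2$-related tuples lie in the same $G$-orbit. Note that $(\alpha^{a},\alpha^{a'})$ and $(\alpha^{b},\alpha^{b'})$ lie in the same orbit if and only if $bb'^{-1}\in G_\alpha aa'^{-1}G_\alpha$.

We need three theorems of Wielandt~\cite[Chapter 2]{Is08}. Subnormal subgroups generate a subnormal subgroup, so the group $S$ in Theorem~\ref{thm:main} exists and is normal in $H$. A minimal normal subgroup normalises every subnormal subgroup. Finally there is the \emph{zipper lemma}: if $P$ is not subnormal in $J$, but is subnormal in every proper subgroup of $J$ that contains it, then $P$ lies in a unique maximal subgroup of $J$.

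\begin{lemma}\label{lem:supplement}
Let $\varphi:Y\to T$ be a homomorphism onto a perfect group. There is a perfect normal subgroup $X$ of $Y$ with $\varphi(X)=T$ that is contained in every subnormal subgroup of $Y$ mapping onto $T$.
\end{lemma}
\begin{proof}
For $Y_1\leq Y$ mapping onto $T$, consider the normal subgroups of $Y_1$ that map onto $T$. The commutator of two of them is another. So there is a least one, $X(Y_1)$, and it is perfect. If $Y_1\trianglelefteq Y_2$ then $X(Y_1)\trianglelefteq Y_2$, whence $X(Y_2)\leq X(Y_1)$. Take $X=X(Y)$.
\end{proof}

\begin{defn}\label{def:critical}
Let $K\leq\Sym(\Sigma)$ be primitive and fix $o\in\Sigma$. Put
$$M=K_o,\qquad A=N_{\Sym(\Sigma)}(K),\qquad B=A_o.$$
We call $(K,R)$ a \emph{critical pair} if the following hold.
\begin{enumerate}
\item[(C1)] $R$ is a non-trivial perfect subnormal subgroup of $M$, and lies in no other maximal subgroup of $K$.
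\item[(C2)] There is a perfect central extension $K^*$ of $K$, with a subgroup $R^*$ mapping isomorphically onto $R$, that has the following property. Let $a_1,\dots,a_t,b_1,\dots,b_t\in K^*$ with $t\geq2$. If the points $o^{a_i}$ are distinct and $b_ib_j^{-1}\in R^*a_ia_j^{-1}R^*$ for all $i,j$, then some element of $A$ maps $o^{a_i}$ to $o^{b_i}$ for all $i$.
\end{enumerate}
We write $M^*$ for the preimage of $M$ in $K^*$.
\end{defn}

By (C1), $R$ is subnormal in every proper subgroup of $K$ containing it, and $K=YR$ whenever $1\neq Y\trianglelefteq K$. The next result is the reduction on which the paper rests.

\begin{prop}\label{prop:transfer}
Let $G$ be binary, let $H=G_\alpha$, and let $P$ be a perfect normal subgroup of $H$ that is not subnormal in $G$. Then there is a critical pair $(K,R)$ in which $R$ is a quotient of $P$.

Moreover, there are subgroups $P_0\leq J_0\leq G$ with $P_0\leq P$, and a surjection $J_0\to K^*$ taking $P_0$ onto $R^*$ and $J_0\cap H$ into $M^*$. Under this map the preimage of each double coset $R^*yR^*$ with $y\notin M^*$ is a single double coset of $P_0$.
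\end{prop}
\begin{proof}
Choose $J\leq G$ minimal subject to containing $P$ as a non-subnormal subgroup. By the zipper lemma $P$ lies in a unique maximal subgroup $J_1$ of $J$. Since $P$ is subnormal in $J_1$, the subgroup $J_1$ is not normal in $J$, and so is self-normalising. For $x\in J\setminus J_1$ no maximal subgroup contains both $P$ and $P^x$, so
\begin{equation}\label{eq:gen}
\langle P,P^x\rangle=J.
\end{equation}
Let $N$ be the core of $J_1$ in $J$. Put $K=J/N$ and $R=PN/N$, acting on the set $\Sigma$ of conjugates of $o=J_1$. Then $R\neq1$, as otherwise $P$ would be subnormal in $N$ and hence in $J$. So (C1) holds.

Apply Lemma~\ref{lem:supplement} to $PN\to R$. As $P$ is subnormal in $PN$, we obtain a perfect subgroup $P_0\leq P$ that maps onto $R$ and is normalised by $N$. For $x\in J\setminus J_1$ set
$$J_0=\langle P_0,P_0^x\rangle,\qquad D=(P_0\cap N)(P_0^x\cap N).$$
Both groups are normalised by $N$, and $J=J_0N$ by \eqref{eq:gen}. Also $[N,P_0]\leq D$ and $[N,P_0^x]\leq D$. It follows that $J_0$ and $D$ are normal in $J$, and that $J_0$ centralises $N/D$. In particular $J_0$ and $D$ are the normal closures of $P_0$ and $P_0\cap N$, so they do not depend on $x$.

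Thus $K^*=J_0/D$ is a perfect central extension of $K$, and $R^*=P_0D/D$ maps isomorphically onto $R$. We have $J_0\cap H\leq N_J(P)\leq J_1$. Given $y\in J_0\setminus J_1$, take $x=y^{-1}$ in the definition of $D$. This gives $Dy\subseteq P_0yP_0$, which proves the statement about double cosets.

Finally, take $a_i,b_i$ as in (C2) and lift them to $J_0$. Then $b_ib_j^{-1}\in P_0a_ia_j^{-1}P_0$, so the tuples $(\alpha^{a_i})$ and $(\alpha^{b_i})$ are $2$-related. Some $g\in G$ maps the first to the second. Since $P\trianglelefteq H$, we have $P^{a_ig}=P^{b_i}$ for each $i$. By \eqref{eq:gen}, $J=\langle P^{a_1},P^{a_2}\rangle=\langle P^{b_1},P^{b_2}\rangle$, so $g$ normalises $J$. It therefore maps $J_1^{a_i}$ to $J_1^{b_i}$, and induces the required element of $A$.
\end{proof}

For the rest of this section $(K,R)$ is a critical pair. We apply (C2) to two kinds of configuration. The first reverses a path. The case $t=2$ is the parallelogram used by Cherlin for affine groups~\cite{Ch16}.

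\begin{lemma}\label{lem:reversal}
Let $w\in K^*$ and $h\in R^*$. Suppose that the elements $w_i=w^{h^i}$ with $0\leq i<t$ commute, and that $w_0\cdots w_{i-1}\notin M^*$ for $1\leq i\leq t$. Then some $b\in B$ maps $o^{w_0\cdots w_{i-1}}$ to $o^{w_{t-i}\cdots w_{t-1}}$ for $1\leq i\leq t$.
\end{lemma}
\begin{proof}
For $0\leq i\leq t$ put $a_i=w_0\cdots w_{i-1}$ and $b_i=w_{t-i}\cdots w_{t-1}$. If $i<j$, then both $a_ja_i^{-1}$ and $b_jb_i^{-1}$ are conjugate to $a_{j-i}$ by powers of $h$. Now apply (C2).
\end{proof}

Suppose that $u\in K^*$ and $h\in R^*$, and that the eight elements $u_j=u^{h^j}$ with $0\leq j\leq7$ commute. A \emph{word} is a product $u_0^{\epsilon_0}\cdots u_7^{\epsilon_7}$ with each $\epsilon_j\in\{0,\pm1\}$. It \emph{involves} $j$ if $\epsilon_j\neq0$.

\begin{lemma}\label{lem:support}
In this situation there is no $B$-invariant function $f$ on $\Sigma^3$ such that, for all words $x_1,x_2,x_3$, the value $f(o^{x_1},o^{x_2},o^{x_3})$ is the number of indices involved in at least one $x_i$.
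\end{lemma}
\begin{proof}
If $f$ exists then no non-empty word fixes $o$. Put $g_i=u_iu_{i+1}u_{i+3}$ for $0\leq i\leq4$, and apply Lemma~\ref{lem:reversal} with $w=g_0^{-1}g_1$ and $t=4$. Some $b\in B$ maps $o^{g_0^{-1}g_i}$ to $o^{g_{4-i}^{-1}g_4}$ for each $i$. For $i=1,2,4$ the words $g_0^{-1}g_i$ involve
$$\{0,2,3,4\},\quad\{0,1,2,5\},\quad\{0,1,3,4,5,7\},$$
while the words $g_{4-i}^{-1}g_4$ involve
$$\{3,5,6,7\},\quad\{2,3,4,7\},\quad\{0,1,3,4,5,7\}.$$
The first three sets cover seven indices and the last three cover eight, a contradiction.
\end{proof}

We usually construct the forbidden function from \emph{supports}. This means that we attach a set to each point in a $B$-invariant subset of $\Sigma$, in a $B$-equivariant way. We require that each $o^{u_j}$ has non-empty support, and that for every word $x$ the support of $o^x$ is the disjoint union of the supports of the $o^{u_j}$ with $j$ involved in $x$. The size of the union of three supports is then a constant multiple of a function $f$ as in Lemma~\ref{lem:support}.

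The second configuration is a large set with few colours. The case $d=1$ corresponds to the beautiful subsets of Gill and Spiga~\cite{GS20}. Let $\beta$ be the least index of a cyclic normal subgroup of $B$.

\begin{lemma}\label{lem:colours}
Let $C\leq R^*$ normalise $U\leq K^*$, and suppose that $U_1=U\cap M^*$ is normal in $U$ and contained in $R^*$. Let $Q=|U:U_1|$, and let $C$ have $d$ orbits on the non-identity elements of $U/U_1$. Then
$$\beta\geq\prod_{j=2}^k\Bigl(\frac{Q}{d^j}-j\Bigr)\qquad\text{whenever } Q>kd^k.$$
\end{lemma}
\begin{proof}
Colour the pair $(o^u,o^v)$, for $u,v\in U$, by the $C$-orbit of $uv^{-1}U_1$. By (C2), each colour-preserving bijection between subsets of $\Delta_0=o^U$ extends to an element of $A$.

Start with $\delta_1=o$. Having chosen $\delta_j\in\Delta_{j-1}$, let $\Delta_j$ be a largest subset of $\Delta_{j-1}\setminus\{\delta_j\}$ that is joined to $\delta_j$ in one colour. Then $|\Delta_j|\geq Q/d^j-j$, and $\Delta_j$ lies in one orbit of $A_{\delta_1,\dots,\delta_j}$. Let $O$ be the $B$-orbit containing $\Delta_1$. It follows that $B_{\delta_2}$ induces on $O$ a group of order at least $|\Delta_2|\cdots|\Delta_k|$. If $B_0$ is a cyclic normal subgroup of $B$, then $B_0\cap B_{\delta_2}$ is normal in $B$ and so acts trivially on $O$. Hence the induced group has order at most $|B:B_0|$.
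\end{proof}

\section{The classification of critical pairs}\label{sec:class}

\begin{thm}\label{thm:critical}
There is an absolute constant $c$ such that if $(K,R)$ is a critical pair and every simple quotient of $R$ has order greater than $c$, then $K=A_{m+1}$ in its natural action and $R=A_m$.
\end{thm}

Suppose that this is false. Then there is a sequence of critical pairs, none of them natural, along which the least order of a simple quotient of $R$ tends to infinity. In this section a quantity is \emph{large} if it tends to infinity along the sequence, and $O(1)$ and $o(1)$ also refer to the sequence. We pass to subsequences freely, and identify $R$ with $R^*$. Standard facts on simple groups are taken from~\cite[Chapter 5]{KL90}.

We shall use four observations repeatedly.
\begin{enumerate}[(a)]
\item Simple groups of bounded exponent have bounded order. So in any non-trivial permutation action of $R$, some element has a cycle of large length.
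\item Commuting perfect subgroups of $K$ have commuting preimages in $K^*$, by the three subgroups lemma.
\item If $K$ is a direct product of large simple groups of Lie type in characteristic $p$, then $Z(K^*)$ is a $p'$-group. So $p$-subgroups of $K$ lift uniquely to $K^*$.
\item If $K$ is simple of Lie type and rank $l$, then $\beta=O(l^2|M|^2)$. Indeed $B/M\leq\mathrm{Out}(K)$, so $B$ has a cyclic subgroup of index $O(l|M|)$. By Lucchini's theorem~\cite[Theorem 2.20]{Is08}, a cyclic subgroup of index $i$ has core of index at most $i^2$.
\end{enumerate}

Let $C\leq R$, and consider an irreducible $\F_pC$-module of order $Q$ with $d$ orbits on non-zero vectors. Call it \emph{ample} if $Q$ is large and either $d=1$ and $\beta\leq2^Q$, or $d=O(1)$ and $\beta\leq Q^{O(1)}$.

\begin{lemma}\label{lem:ample}
Let $C\leq R$ normalise a $p$-subgroup $U$ of $K^*$. If every $C$-composition factor of $U$ is ample, then $U\leq R$.
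\end{lemma}
\begin{proof}
Let $U_1$ be a maximal $C$-invariant normal subgroup of $U$. By induction $U_1\leq R$, so $U\cap M^*$ is $U_1$ or $U$. In the first case Lemma~\ref{lem:colours} applies. It gives $\beta\geq(Q-2)!$ if $d=1$, and shows that $\beta$ exceeds every fixed power of $Q$ if $d=O(1)$. This contradicts ampleness. Hence $U\leq M^*$. As $R$ is subnormal in $M^*$, some iterated commutator $[U,C,\dots,C]$ lies in $R$. This commutator covers $U/U_1$, so $U\leq R$.
\end{proof}

\begin{lemma}\label{lem:frobenius}
Let $L$ be a large quasisimple group of Lie type in characteristic $p$. Then $L$ has an elementary abelian $p$-subgroup $U$ of large order $Q$, normalised by a cyclic subgroup $C$ of order dividing $Q-1$ that acts irreducibly with $d\leq2$ orbits on $U\setminus\{1\}$. Either $|L|\leq Q^{O(1)}$, or $d=1$ and $|L|\leq Q^{O(\log Q)}$.
\end{lemma}
\begin{proof}
In bounded rank, $L$ contains $\SL_2(q)$, $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$ with $|L|\leq q^{O(1)}$. Take the centre of a Sylow $p$-subgroup and a Cartan subgroup there. In large rank, use a subgroup $\SL_{2k+1}(\F)$ of a Levi subgroup, with $k$ proportional to the rank. Let $C$ be generated by $\mathrm{diag}(s,s^{-T},1)$ for a Singer cycle $s\in\GL_k(\F)$, and let $U\cong\F^k$ consist of transvections.
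\end{proof}

\subsection{Affine groups}

Suppose that $K$ has an abelian minimal normal $p$-subgroup $V$. Then $K=V\rtimes R$, the group $R=M$ is irreducible on $V$, and $B=N_{\GL(V)}(R)$. Put $E=\mathrm{End}_R(V)$ and $n=\dim_EV$. There are at most $|E|$ bilinear forms $V\times V\to\F_p$ that are $R$-invariant. Call two vectors \emph{orthogonal} if all of these forms vanish on them. Commutation in $K^*$ induces an $R$-invariant bi-additive map $V\times V\to Z(K^*)$, so orthogonal vectors have commuting preimages.

\begin{lemma}\label{lem:homog}
Every characteristic subgroup of $R$ is homogeneous on $V$.
\end{lemma}
\begin{proof}
Suppose not, and merge each homogeneous component with the component of dual type, if there is one. This gives a $B$-invariant decomposition of $V$ into pairwise orthogonal summands, permuted transitively by $R$. There is more than one summand, since $R$ has no subgroup of index $2$. By (a), some $h\in R$ has a cycle of length at least $8$ on the summands. Take $u\neq0$ in a summand of this cycle. Define the support of a vector to be the set of summands in which it has a non-zero component. This contradicts Lemma~\ref{lem:support}.
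\end{proof}

If a component $L$ of $R$ is normal in $R$, then $R$ induces only inner automorphisms on it, because $R$ is perfect. So $L/Z(L)$ is a quotient of $R$, and is large.

\begin{lemma}\label{lem:defchar}
No normal component of $R$ is of Lie type in characteristic $p$.
\end{lemma}
\begin{proof}
Let $h\in R$ be a $p'$-element, and let $\mu$ be an eigenvalue of $h$ on $V\otimes_{\F_p}\overline{\F}_p$. We claim that $\mu$ is Galois conjugate to $\mu^{-1}$. Suppose not, and let $e$ be the order of $\mu$. The minimal polynomial $\sum c_iX^i$ of $\mu$ over $\F_p$ then has degree at most $e-2$. Take $w\neq0$ in a corresponding irreducible $\F_p\langle h\rangle$-submodule. This submodule is not self-dual, so its vectors are pairwise orthogonal. Lemma~\ref{lem:reversal} with $t=e-1$ gives a linear map sending $w_i$ to $w_{e-2-i}$ for $0\leq i\leq e-2$. Applying it to $\sum c_iw_i=0$ gives $\sum c_i\mu^{-i}=0$. This proves the claim.

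Now suppose that $L$ is a normal component of characteristic $p$, and take $U$ and $C=\langle h\rangle$ from Lemma~\ref{lem:frobenius}. The $C$-module $U$ embeds in $\mathrm{Hom}(V/[V,U],[V,U]/[V,U,U])$. So two eigenvalues of $h$ on $V$ have a ratio of order at least $(Q-1)/2$. By the claim, each eigenvalue other than $\pm1$ generates a subfield $\F_{p^{2j}}$ of $\F_Q$ and has order dividing $p^j+1$. Hence any ratio of two eigenvalues has order at most $(Q^{1/2}+1)(Q^{1/4}+1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:altcomp}
There is no normal component $L$ of $R$ with $L/Z(L)\cong A_m$ whose absolutely irreducible constituents on $V$ have dimension $m^{O(1)}$.
\end{lemma}
\begin{proof}
Suppose that the dimension is at most $m^a$, with $a$ a fixed integer. Take $a+1$ disjoint subsets of $\{1,\dots,m\}$ of size $k=\lfloor m/(a+1)\rfloor$, and let $X_0,\dots,X_a$ be the corresponding commuting perfect subgroups of $L$. A non-trivial irreducible $X_i$-module has dimension at least $k-2$, and $(k-2)^{a+1}>m^a$. So on each composition factor of $V$ for $X_0\cdots X_a$, some $X_i$ acts trivially. The product of the augmentation ideals of the $X_i$ therefore acts nilpotently on $V$. It is idempotent, since the $X_i$ are perfect, and so it annihilates $V$. In particular $\prod_{i=0}^a(x_i-1)=0$ on $V$ for any disjoint $3$-cycles $x_i$, lifted to elements of order $3$.

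Let $W$ be an irreducible $\F_pL$-submodule of $V$. Choose a non-zero vector $v=w\prod_{i=1}^t(x_i-1)$, with $w\in W$ and the $x_i$ disjoint $3$-cycles, such that $t$ is maximal. Then $t\leq a$, and $v$ is fixed by all $3$-cycles disjoint from the $x_i$. So $L$ acts on $W$ as $A_m$, and $v$ is fixed by the pointwise stabiliser of a bounded set. For any such vector there is a least such set, which we call its support. It is non-empty for non-zero vectors. If two vectors have disjoint supports, then the support of their sum or difference is the union.

An invariant form takes a single value on all pairs of translates of $v$ with disjoint supports. Put $u=v-v'$, where $v'$ is one such translate, and choose $h\in L$ so that $u_0,\dots,u_7$ have disjoint supports, each of size $e$ say. The $u_j$ are then pairwise orthogonal.

Consider three words that together involve $s\geq1$ indices. The stabiliser in $A_m$ of the three vectors lies between the pointwise and setwise stabilisers of a set of size $se$. As $m$ is large, its order determines $s$. The stabiliser in any other component $L'$ is $C_{L'}(W)$, because $L'$ commutes with $L$. So the product of the orders of the stabilisers in all components of $R$ is a $B$-invariant function that determines $s$. This contradicts Lemma~\ref{lem:support}.
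\end{proof}

\begin{prop}\label{prop:affine}
The group $K$ is not affine.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:homog}, abelian characteristic subgroups of $R$ are cyclic, and hence central. So the Fitting subgroup $F$ has class at most $2$, with $Z(F)=Z(R)\leq E^\times$. It follows that $|F:Z(F)|\leq n^2$ and $|\Aut(F)|\leq|E|\,n^{O(\log n)}$.

Let $L_1,\dots,L_k$ be the components of $R$. The centre of the algebra they generate is a field normalised by the perfect group $R$, so it lies in $E$. Thus $V$ is a sum of copies of $W_1\otimes_E\dots\otimes_EW_k$, where $W_i$ is an absolutely irreducible $EL_i$-module of dimension $d_i\geq2$. Put $\ell_i=\min(d_i,\log_2|L_i|)$.

We claim that $n$ is large and that $\max\ell_i\leq n^{o(1)}$. If $L_i$ is not normal in $R$, then by (a) it has a large number $t$ of conjugates, and $d_i^t\leq n$. If $L_i$ is normal and of Lie type, then it has characteristic other than $p$, and $\log|L_i|=O(\log^2d_i)$ by the Landazuri--Seitz bounds. If $L_i$ is normal and alternating, then $\log|L_i|\leq d_i^{o(1)}$ by Lemma~\ref{lem:altcomp}. If there are no components, then $|R:Z(R)|\leq n^{O(\log n)}$, and again $n$ is large. The claim follows.

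An element of $B$ that centralises $F^*(R)$ centralises $R/Z(R)$, and hence $R$. So $C_B(F^*(R))=E^\times$. Since $k\leq\log_2n$ and $|\Aut(L_i)|\leq|L_i|^2\leq|E|^{2\ell_i^2}$, we obtain
$$|B|\leq|E|^{n^{o(1)}}.$$

Next let $1\neq b\in B$. Take commutators with at most two elements, each from $F$ or a component. We reach either a non-trivial scalar or a non-central element $x$ of some $L_i$, and each commutator at most doubles the codimension of the fixed space. The $E$-codimension of $C_V(x)$ is at least $n/d_i$. It is also at least $n/\log_2|L_i|$, since at most $\log_2|L_i|$ conjugates of $x$ generate $L_i$. Hence $|V:C_V(b)|\geq|E|^{n^{1-o(1)}}$. Summing over $b$, we see that fewer than $|V|/|E|^2$ vectors have a non-trivial stabiliser in $B$.

Fix $h\in R$ with $h^2\neq1$. Orthogonality of $w$ and $w^h$ amounts to at most $\log_p|E|$ quadratic equations over $\F_p$. Warning's theorem~\cite[Theorem 6.11]{LN97} says that a soluble system of $s$ quadratic equations in $N$ variables over $\F_q$ has at least $q^{N-2s}$ solutions. So there are at least $|V|/|E|^2$ solutions, and one of them, $w$, has trivial stabiliser in $B$. Note that $w+w^h\neq0$. Lemma~\ref{lem:reversal} with $t=2$ gives $b\in B$ interchanging $w$ and $w^h$. Then $b=h$ and $h^2=1$, a contradiction.
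\end{proof}

\subsection{Non-abelian socle}

\begin{prop}\label{prop:simple}
The group $K$ is simple.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:affine} the socle is $Y=T^k$ with $T$ non-abelian simple, and $K=YR$. If $k=1$ then $K=T$, as $K$ is perfect. Otherwise the O'Nan--Scott theorem leaves two cases.

In the first, $A$ preserves decompositions $Y=Y_1\times\dots\times Y_l$ and $\Sigma=o^{Y_1}\times\dots\times o^{Y_l}$ with $l\geq2$, and $R$ is transitive on the factors. This covers the product, twisted wreath, compound diagonal and compound holomorph types. By (a), some $h\in R$ has a cycle of length at least $8$ on the factors. Take $u$ in one of these factors with $o^u\neq o$. The $u_j$ commute by (b). Define the support of a point to be the set of coordinates in which it differs from $o$. This contradicts Lemma~\ref{lem:support}.

In the second case $Y_o$ is a full diagonal subgroup. If $k\geq3$, then $R$ is transitive on the simple factors and $k$ is large. An element $x\in Y$ with at most eight non-trivial coordinates is then determined by $o^x$. We take these coordinates as the support and argue as before.

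If $k=2$, then $K=T\times T$ and $R=M\cong T$. We may take $\Sigma=T$, with $B$ generated by $\Aut(T)$ and inversion. If $T$ is alternating, take $u$ to be a $3$-cycle in one factor, choose $h$ so that the $u_j$ are disjoint, and use the usual supports of permutations. If $T$ is of Lie type, take $U$ and $C$ from Lemma~\ref{lem:frobenius}, with $C$ embedded diagonally. Then $U\times1$ is ample but does not lie in $R$, contrary to Lemma~\ref{lem:ample}.
\end{proof}

From now on $B\leq\Aut(K)$. Being large, $K$ is not sporadic.

\subsection{Alternating groups}

\begin{prop}\label{prop:alt}
The group $K$ is not alternating.
\end{prop}
\begin{proof}
Let $K=A_n$. If $R$ fixes a point of $\{1,\dots,n\}$, then by (C1) $M$ is a point stabiliser and $R=M$. This is the natural pair, which we have excluded. In each remaining case we contradict Lemma~\ref{lem:support}, using disjoint even permutations $u_j$. Their lifts commute by (b).

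Suppose that $R$ is intransitive. It is subnormal in a subset stabiliser, so $R=A_a\times A_{n-a}$ with $a$ and $n-a$ large. Then $\Sigma$ consists of $a$-subsets, or of bisections if $n=2a$. Let $u$ be a product of two transpositions, each meeting both $R$-orbits. Take the support of $o^x$ to be the bounded set of points that change side.

Suppose that $R$ is transitive and $M$ is imprimitive. Then $\Sigma$ consists of partitions into $t$ parts, $R$ induces $A_t$ on the parts of $o$, and $t$ is large. Choose the $u_j$ to be $3$-cycles that together meet $24$ different parts. Take the support of $o^x$ to be the set of parts of $o$ that are not parts of $o^x$.

Suppose that $M$ is primitive. By Jordan's theorem~\cite[Theorem 3.3D]{DM96} its minimal degree is large. So a permutation $x\in K$ moving at most $24$ points is determined by $o^x$, and we give $o^x$ the support of $x$. By (a) there are $h\in R$ and a $3$-cycle $u$ for which the $u_j$ are disjoint.
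\end{proof}

\subsection{Groups of Lie type of bounded rank}\label{sec:bounded}

We use the following theorem of Larsen and Pink~\cite[Theorem 0.5]{LP11}. For each simple root system there is a fixed representation of the corresponding adjoint group $\bG$ with this property: a finite subgroup having the same invariant subspaces as $\bG$ lies between $(\bG^\tau)'$ and $\bG^\tau$ for some Steinberg endomorphism $\tau$.

\begin{prop}\label{prop:bounded}
The group $K$ is not of Lie type of bounded rank.
\end{prop}
\begin{proof}
Write $K=O^{p'}(\bG^\sigma)$ with $\bG$ adjoint of fixed type. We first find a Steinberg endomorphism $\tau$ and a closed $\tau$-stable subgroup $\bM\leq\bG$ such that:
\begin{itemize}
\item $O^{p'}(\bM^\tau)\leq M\leq\bM^\tau$, and either $\bM=\bG$ or $\tau=\sigma$;
\item $|\bM:\bM^\circ|$ is bounded, and the coroots of $\bM^\circ/R_u(\bM^\circ)$, viewed as cocharacters of a maximal torus of $\bM^\circ$, have bounded weights on $\mathrm{Lie}(\bG)$.
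\end{itemize}
To do so, take a non-principal ultraproduct along the sequence. If the ultraproduct of the groups $M$ is Zariski dense, then the Larsen--Pink theorem applies to almost all of them, and we take $\bM=\bG$. Otherwise its closure is a proper closed subgroup, stable under the ultraproduct of the maps $\sigma$. By {\L}o\'s's theorem it is an ultraproduct of proper closed $\sigma$-stable subgroups $\bM\geq M$, for almost all of which the number of components and the weights are constant. Comparing orders gives $K\not\leq\bM$, so $M=K\cap\bM$ by maximality.

Since $R$ has no bounded non-trivial quotient, it lies in $\bM^\circ$. It is perfect and subnormal in $\bM^\tau$. So its image in $\bM^\circ/R_u(\bM^\circ)$ contains $O^{p'}(\bL^\tau)$, where $\bL$ is the product of a $\tau$-orbit of simple factors. Choose a $\tau$-stable maximal torus inside a $\tau$-stable Borel subgroup of $\bM^\circ$, and let $\lambda$ be the sum of the positive coroots of $\bL$. We now define $Q$, an element $h$ and a real cocharacter $\mu$, writing $\theta$ for a generator of $\F_Q^\times$.
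\begin{itemize}
\item If $\tau$ is a Frobenius endomorphism over $\F_Q$, then $\tau\circ\lambda=Q\lambda$. Put $h=\lambda(\theta)$ and $\mu=\lambda$.
\item Otherwise $p\leq3$, and $\tau^2$ is a Frobenius endomorphism over $\F_Q$ with $Q=p^{2a+1}$. Then $\tau\circ\lambda=p^a\lambda'$, where $\lambda'$ also has bounded weights. Put $h=\lambda(\theta)\,\tau(\lambda(\theta))$ and $\mu=\lambda+\lambda'/\sqrt p$.
\end{itemize}
In both cases $Q$ is large, $\beta\leq Q^{O(1)}$ by (d), and $\tau\circ\mu$ is a positive multiple of $\mu\neq0$. The element $h$ is fixed by $\tau$, and its image lies in $O^{p'}(\bL^\tau)$ because it comes from the simply connected cover of $\bL$. Now $R$ is subnormal of $p$-power index in $R\cdot R_u(\bM^\circ)^\tau$, so $h\in R$.

Let $\bU^\pm$ be the unipotent radicals of the opposite parabolic subgroups of $\bG$ defined by $\pm\mu$. They are $\tau$-stable, and also $\sigma$-stable. This is clear if $\tau=\sigma$. If $\bM=\bG$, then each is the only maximal unipotent subgroup containing its $\tau$-fixed points, and these lie in $K$.

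On a root subgroup of $\bU^\pm$ the element $h$ acts as $\theta^z$. In the first case $z$ is a bounded non-zero integer. In the second $z=x+yp^a$, with $x,y$ bounded and not both zero, so $\gcd(z,Q-1)$ divides $px^2-y^2\neq0$. Either way $\theta^z$ generates a subgroup of bounded index in $\F_Q^\times$. Hence every $\langle h\rangle$-composition factor of $(\bU^\pm)^\sigma$ has order $Q$ and is ample. By Lemma~\ref{lem:ample} both of these groups lie in $R$. They generate $K$, a contradiction.
\end{proof}

\subsection{Classical groups of large rank}

It remains to treat a classical group $K$ in characteristic $p$, with natural module $V=\F^n$ of large dimension. We lift elements of $K$ to the quasisimple linear group when convenient. Write $\nu(x)$ for the codimension of a largest eigenspace of $x$ over $\overline{\F}$. If $v,w$ span a totally singular subspace, let $t_{v,w}\in K$ be the Siegel transformation
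$$x\mapsto x+(x,v)w\mp(x,w)v,$$
with the plus sign in the symplectic case. In the linear case we take $v\in V^*$ vanishing on $w$, and $t_{v,w}$ is the transvection $x\mapsto x+v(x)w$.

\begin{lemma}\label{lem:trichotomy}
One of the following holds.
\begin{enumerate}[(I)]
\item $R$ contains a quasisimple classical group $L$, whose natural module $V_L$ has large dimension $m$. Every non-trivial $\F_pL$-composition factor of $V$ is $V_L$ or its dual, and $|M|\leq|V_L|^{O(m)}$.
\item $M$ is the stabiliser of a decomposition $V_1\oplus\dots\oplus V_t$ or $V_1\otimes\dots\otimes V_t$ on whose factors $R$ induces $A_t$; or $R=A_t$ and $V$ is its fully deleted permutation module.
\item The minimum of $\nu(x)$ over $1\neq x\in M$ is large, and some $h\in R$ has a minimal polynomial of large degree.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $R$ is reducible. We choose an invariant subspace $W$ as follows. If $R$ fixes a singular $1$-space, or in the linear case a $1$-space or hyperplane, take that. Otherwise, in the linear case, take any proper non-zero invariant subspace. In the other cases take a maximal totally singular invariant subspace if a non-zero one exists, and a minimal invariant subspace if not. In the last event $W$ is non-degenerate or a non-singular $1$-space.

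Consider $W$ together with $V/W$ in the linear case, or with $W^\perp/(W\cap W^\perp)$ otherwise. One of these has dimension at least $n/3$, and by our choice $R$ acts non-trivially on it. Since $R$ is perfect and subnormal in $K_W$, the group $R\,O_p(K_W)$ contains the corresponding classical factor $L$. So $R$ contains the $p'$-elements of $L$, which generate $L$, and (I) holds.

Now let $R$ be irreducible, and apply Aschbacher's theorem to $M$, using the descriptions in~\cite[Chapter 4]{KL90}. Class $\C_2$ gives (II). Class $\C_7$ gives (II) unless $R$ fixes each tensor factor. In that event $t=2$, since otherwise $R$ is not subnormal in the stabiliser of $V_1\otimes(V_2\otimes\dots\otimes V_t)$. This case and class $\C_4$ give (I), with $L$ acting on a largest tensor factor. Classes $\C_5$ and $\C_8$ give (I), and so does $\C_3$ when the dimension over the extension field is large.

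This leaves $\C_3$ with bounded dimension over the extension field, $\C_6$, and the almost simple class $\mathcal S$ without the fully deleted modules. We show that (III) holds. Let $1\neq x\in M$. In $\C_3$, $\nu(x)$ is at least half the degree of the extension. In $\C_6$, a double commutator of $x$ with the extraspecial group is a non-trivial scalar, so $\nu(x)\geq n/4$. In $\mathcal S$, Guralnick and Saxl~\cite[Theorem 7.1]{GuS03} show that $\nu(x)\geq\sqrt n/2$ once $n>10$.

Let $D$ be the largest degree of a minimal polynomial in $R$. Suppose that the non-abelian composition factors of $R$ are of Lie type of bounded rank. A simple group $T$ of this kind is a product of boundedly many conjugates of any subset of size at least $|T|^\epsilon$, for fixed $\epsilon>0$~\cite[Theorem 1]{LNS12}. By Lemma~\ref{lem:frobenius}, $R$ is therefore a product of $O(1)$ cyclic subgroups. So the algebra it spans has dimension $D^{O(1)}$. This dimension is at least $n$, so $D$ is large.

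Otherwise $R$ contains a large alternating group, modulo its Fitting subgroup in class $\C_6$. Using the Frattini argument in that class, we find a subgroup of large prime order $s\neq p$ on which some $h\in R$ induces an automorphism of order $(s-1)/2$. Then $h$ has a cycle of length $(s-1)/2$ on the eigenspaces of this subgroup, so $D\geq(s-1)/2$.
\end{proof}

\begin{prop}
Case (I) does not occur.
\end{prop}
\begin{proof}
Put $k=\lfloor m/5\rfloor$. In a subgroup $\SL_{2k}$ of a Levi subgroup of $L$, let $C$ be generated by $\mathrm{diag}(s,s^{-T})$, where $s$ is a Singer cycle of $\GL_k$ of order $Q-1$. Each non-trivial irreducible $\F_pC$-submodule of $V$ or $V^*$ is of one of two dual types, neither self-dual. It has order $Q$, and $C$ is transitive on its non-zero vectors. Since $n\leq|M|$, (d) gives $\beta\leq Q^{O(\log Q)}$. So these modules are ample. The fixed space $V_0=C_V(C)$ has dimension at least $n/5$.

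Suppose that $V$ carries a form. Then $V=W\oplus V_0\oplus W'$, where the homogeneous components $W$ and $W'$ are totally singular. Let $v\in V_0$ be singular and non-zero, and let $W_0$ be an irreducible $\F_pC$-submodule of $W$. The group $\{t_{v,w}\mid w\in W_0\}$ is $C$-isomorphic to $W_0$, so it lies in $R$ by Lemma~\ref{lem:ample}. As $v$ and $W_0$ vary, these groups generate the unipotent radical of $K_W$. Likewise $R$ contains the radical of the opposite parabolic subgroup $K_{W'}$. So $R=K$, a contradiction.

In the linear case put $W=[V,C]$. The same argument with transvections shows that $R$ contains the radicals $\mathrm{Hom}(V_0,W)$ and $\mathrm{Hom}(W,V_0)$, and again $R=K$.
\end{proof}

\begin{prop}
Case (II) does not occur.
\end{prop}
\begin{proof}
Here $t$ is large. First suppose that $M$ stabilises a decomposition. Let $\E$ be the set of projections onto the summands, or of subalgebras $\mathrm{End}(V_i)$ in the tensor case. The group $\Aut(K)$ acts on $\mathrm{End}(V)$ by semilinear automorphisms and anti-automorphisms, and $B$ is the stabiliser of $\E$. The quasisimple classical group on the sum or tensor product of $V_1,\dots,V_{12}$ is generated by involutions and does not lie in $M$. Take an involution $u\notin M$ in this group. Choose $h\in R$ so that the $u_j$ act on disjoint sets of factors. Their lifts commute by (b). Giving $o^x$ the support $\E\setminus\E^x$ contradicts Lemma~\ref{lem:support}.

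For the fully deleted module, $B$ is the stabiliser of the set $\E$ of $1$-spaces $\langle e_i-e_j\rangle$. Choose $l\in\{12,13\}$ prime to $p$. The vectors $e_i-e_j$ with $i,j\leq l$ span a non-degenerate subspace $V_1$. Take an involution $u\in\Omega(V_1)\setminus M$, and choose $h$ as before. Define the support of $o^x$ to be the set of $i$ such that $\langle e_i-e_j\rangle\notin\E^x$ for more than half of all $j$. The support of $o^u$ lies in $\{1,\dots,l\}$. It is non-empty, for otherwise $u$ would permute the vectors $e_i-e_t$ with $i\leq l$, and so lie in $M$. The support for a word is the union of the supports for the $u_j$ involved. Again this contradicts Lemma~\ref{lem:support}.
\end{proof}

\begin{prop}
Case (III) does not occur.
\end{prop}
\begin{proof}
Let $h\in R$ have minimal polynomial of large degree $D$. Suppose that $V$ carries a form. We seek $v,w\in V$ such that the sixteen vectors $v^{h^j},w^{h^j}$ with $0\leq j\leq7$ are a basis of a totally singular subspace. Total singularity amounts to $O(1)$ quadratic equations, over the subfield of index $2$ in the unitary case. By Warning's theorem it holds for a proportion at least $|\F|^{-O(1)}$ of all pairs. On the other hand, $g(h)$ has rank at least $D-7$ for every non-zero polynomial $g$ of degree at most $7$. So the vectors are dependent for a proportion at most $|\F|^{16-(D-7)}$ of all pairs. Hence $v$ and $w$ exist. In the linear case the same count gives $v\in V^*$ and $w\in V$ such that the $v^{h^j}$ are independent, the $w^{h^j}$ are independent, and the former vanish on the latter.

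Put $u=t_{v,w}$. The $u_j$ are commuting $p$-elements, so their lifts commute by (c). By the condition on $\nu$, a unipotent element $x$ with $\dim[V,x]\leq16$ is determined by $o^x$. For three such elements put
$$f(o^{x_1},o^{x_2},o^{x_3})=\dim\sum_i[V,x_i]+\operatorname{codim}\bigcap_iC_V(x_i).$$
This function is $B$-invariant, as a graph automorphism only interchanges the two terms. On words it is a positive constant multiple of the number of indices involved. This contradicts Lemma~\ref{lem:support}.
\end{proof}

Every possibility for $K$ has now been excluded, so Theorem~\ref{thm:critical} is proved.

\section{Arbitrary binary groups}\label{sec:proofs}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\geq|A_8|$ be as in Theorem~\ref{thm:critical}. Choose $P\trianglelefteq H$ minimal such that $T$ is a composition factor of $PS/S$. Let $P/P_1$ be a simple quotient of $P$, and let $P_2$ be the intersection of the $H$-conjugates of $P_1$. Then $P/P_2$ is a direct power of $P/P_1$, and by minimality it has $T$ as a composition factor. So every simple quotient of $P$ is isomorphic to $T$, and in particular $P$ is perfect. As $P\not\leq S$, it is not subnormal in $G$.

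Proposition~\ref{prop:transfer} gives a critical pair $(K,R)$ with $R$ a quotient of $P$. By Theorem~\ref{thm:critical}, $K=A_{m+1}$ and $R=A_m$. Thus $T\cong A_m$, proving (i).

The double cover of $A_{m+1}$ does not split over $A_m$, so $K^*=K$. Let $J_0$ and $P_0$ be as in Proposition~\ref{prop:transfer}. The rule $\alpha^a\mapsto o^a$ is a well-defined map from $\alpha^{J_0}$ onto $\Sigma$, and its fibres are $m+1$ blocks on which $J_0$ induces $A_{m+1}$. The set $K\setminus R$ is a single double coset of $R$. Its preimage in $J_0$ is therefore a single double coset of $P_0\leq H$. So $J_0$ is transitive on ordered pairs of points in different blocks, proving (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, $T$ is not a composition factor of $H/S$. Every composition factor of $S$ is one of $G$. In a quasiprimitive group, a subnormal subgroup that fixes a point is normalised by a transitive minimal normal subgroup, and so is trivial. Hence $S=1$ if $G$ is quasiprimitive, and $S$ acts trivially on $(Y:X)$ in (ii). Both parts follow.
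\end{proof}

\subsection{The number of colours}

\begin{lemma}\label{lem:index}
There is an absolute constant $\epsilon>0$ with the following property. Let $T$ be a simple group that is neither cyclic nor alternating. Let $J<T$ be such that each non-abelian composition factor of $J$ is alternating or has order at most $c$. Then $|T:J|-1\geq|T|^\epsilon$.
\end{lemma}
\begin{proof}
For sporadic groups and in bounded rank such a bound holds for every proper subgroup. So suppose that $T$ is classical of large dimension $n$ and that $|T:J|=|T|^{o(1)}$. The group $T$ contains a central quotient of $\SL_k(\F)$ with $k\geq n/3$. The preimage $X$ of $J$ in $\SL_k(\F)$ has index $|\F|^{o(k^2)}$. Hence $X$ has a composition factor on $\F^k$ of dimension $k'=(1-o(1))k$, on which it induces an irreducible group of order $|\F|^{(1-o(1))k'^2}$. By Aschbacher's theorem and Liebeck's order bound~\cite[Theorem 5.2.4]{KL90}, this group contains $\SL_{k'}(\F)$.

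So $\mathrm{PSL}_{k'}(\F)$ is a section of a composition factor of $J$, which must be some $A_m$. For $s\in\{3,5\}$ different from the characteristic, every $s$-subgroup of $\GL_n(\overline\F)$ is monomial and so has at most $2n$ generators. Thus $m=O(n)$. But then $|A_m|<|\mathrm{PSL}_{k'}(\F)|$, a contradiction.
\end{proof}

We finish by counting orbits on tuples, as in the work of Cherlin and Lachlan~\cite{CL86}.

\begin{proof}[Proof of Theorem~\ref{thm:colours}]
Let $T$ be a composition factor of $G$ that is neither cyclic nor alternating. As $r\geq2$ we may assume that $|T|>c$. Take a chief factor $Y/Y_0=T_1\times\dots\times T_l$ of $G$ with $T_1=T$, and let $\pi_i:Y\to T_i$ be the projections. For $\alpha\in\Omega$ let $S_\alpha$ be the largest subnormal subgroup of $G$ inside $G_\alpha$.

Each $\pi_1(S_\alpha\cap Y)$ is subnormal in $T$. If all of them were equal to $T$, then Lemma~\ref{lem:supplement} would give a non-trivial subgroup fixing every point. So $\pi_1(S_\alpha\cap Y)=1$ for some $\alpha$. Then $J=\pi_1(Y_\alpha)$ is a quotient of a normal subgroup of $G_\alpha/S_\alpha$. By Theorem~\ref{thm:main}, Lemma~\ref{lem:index} applies to $J$.

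For each non-trivial right coset of $J$ in $T$, choose $y\in Y$ with $\pi_1(y)$ in that coset and $\pi_i(y)=1$ for $i\neq1$. Let $\Delta$ be the resulting set of $|T:J|-1$ points $\alpha^y$. Among the groups $\ker\pi_i$, only $\ker\pi_1$ has $\alpha$ and a given point of $\Delta$ in different orbits. So an element $g\in G_\alpha$ that maps a tuple of points of $\Delta$ into $\Delta$ normalises $\ker\pi_1$. The image of the tuple is then determined by the automorphism that $g$ induces on $T$. Hence each $G_\alpha$-orbit on $\Omega^k$ contains at most $|\Aut(T)|\leq|T|^2$ members of $\Delta^k$.

Since $G$ is binary, $G_\alpha$ has at most $r^{k(k+1)/2}$ orbits on $\Omega^k$. Therefore
$$|T|^{\epsilon k}\leq|\Delta|^k\leq r^{k(k+1)/2}\,|T|^2.$$
Taking $k=\lceil3/\epsilon\rceil$ gives $|T|\leq r^{k(k+1)/2}$.
\end{proof}

\subsection{A small exception}\label{sec:example}

The following example shows that the constant in Theorem~\ref{thm:main} is needed. Let $p\equiv-1\pmod{120}$ be prime, and let $\omega$ be a symplectic form on $V=\F_p^2$. Let $X=V\times\F_p$ be the Heisenberg group, with product $(v,a)(v',a')=(v+v',a+a'+\omega(v,v'))$. The group $H=\SL_2(5)<\SL(V)$ acts on $X$.

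\begin{prop}
The action of $G=X\rtimes H$ on $X$ is binary, and $S=1$.
\end{prop}
\begin{proof}
Each non-trivial element of $H$ fixes only the centre of $X$, so distinct conjugates of $H$ meet trivially. By~\cite[Lemma 2.3]{GG25}, such an action is binary if $H\cap H_2H_3=1$ for all distinct conjugates $H,H_2,H_3$. It is therefore enough to show that an element $g$ which has a fixed point, and which moves $1\in X$, is determined by $1^g$.

Let $g$ have image $x\in H$ and fix $(u,0)$. Then $1^g=(w,\omega(w,w(1-x)^{-1}))$, where $w=u(1-x)\neq0$. Since $w$ and $x$ determine $g$, we must show that $\phi=(1-x)^{-1}-(1-y)^{-1}$ has no eigenvector in $V$ when $x,y\in H\setminus\{1\}$ are distinct. The matrix $\phi$ has trace $0$ and determinant $d(xy^{-1})/(d(x)d(y))$, where $d(x)=2-\operatorname{tr}x$. The congruence on $p$ lets us write $d(x)=-(\eta-\eta^{-1})^2$ with $\eta^{p+1}=1$ and $\eta\neq\pm1$. Both $-1$ and $(\eta-\eta^{-1})^2$ are non-squares in $\F_p$, so $d(x)$ is a non-zero square. Hence $-\det\phi$ is a non-square, as required.

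Every non-trivial subnormal subgroup of $H$ contains $-1$, and $\langle-1\rangle$ is not subnormal in $G$. So $S=1$.
\end{proof}

Here $A_5$ is a composition factor of $H/S$, although $G$ has no section $A_6$.

\end{document}
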